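\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dt}{\operatorname{dimtot}}
\newcommand{\sw}{\operatorname{Sw}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Fr}{\mathrm{Frob}}
\newcommand{\ori}{\overset{\gets}{\times}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
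\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title{On the reciprocity law of local epsilon factors\\ over bases of mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be a scheme of finite type over $\Z[1/\ell]$, and consider a family of isolated singularities of an $\ell$-adic complex over $S$. When $S$ is normal of characteristic $p$, Takeuchi showed that the local epsilon factors of the fibers are the Frobenius values of a character of $\pi_1(S)$, and he asked what happens in mixed characteristic. We prove that, for every $S$, they are the Frobenius values of a character multiplied by a single Gauss sum. In general no choice of additive characters removes this Gauss sum. The character is defined geometrically, without Fourier transform. We also compute it at places where local acyclicity fails, and we show that the law determines all wild local epsilon factors from the tame ones.
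\end{abstract}

\section{Introduction}\label{intro}

Let $S$ be a scheme of finite type over $\Z[1/\ell]$. A family of isolated singularities over $S$ gives, at each closed point, finitely many Galois representations of local fields. By Deligne--Laumon \cite{semic} and Saito \cite{Sai17}, the sum of their total dimensions is locally constant, whatever the residue characteristics of $S$ are. Takeuchi \cite{Tak} found the corresponding statement for the product of their local epsilon factors, when $S$ is normal and lies over one prime field $\F_p$. The purpose of this article is to let $p$ vary.

We first fix the setting. Let $\Lambda$ be a finite local ring of residue characteristic $\ell$, or the integer ring $\cO_E$ of a finite extension $E/\Q_\ell$. Let $\m$ be its maximal ideal and $\bar\Lambda$ its strict henselization. Consider a commutative diagram
\[
\xymatrix{Z\ar@{^{(}->}[r]&X\ar[rr]^f\ar[rd]_g&&\A^1_S\ar[ld]\\&&S}
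\]
where $X$ is separated and of finite presentation over $S$, and $Z$ is a closed subscheme, finite and of finite presentation over $S$. Let $K$ be a constructible complex of $\Lambda$-modules of finite tor-dimension on $X$. We call $\cX=(X,f,K,Z)$ a \emph{family} over $S$ if the following conditions hold.
\begin{itemize}
\item[(a)] $f|_{X\setminus Z}$ is universally locally acyclic relatively to $K$.
\item[(b)] $g$ is universally locally acyclic relatively to $K$.
\end{itemize}
In \cite{Tak} the target of $f$ is a curve \'etale over $\A^1_S$; composing with the \'etale map reduces this to our setting. We say that $\cX$ is \emph{perverse} if $K\otimes^L\Lambda/\m$ is perverse on every geometric fiber of $g$.

Let $t$ be the coordinate of $\A^1$. For a closed point $s\in S$ and a non-trivial character $\psi\colon k(s)\to\bar\Lambda^\times$, put
\begin{equation}\label{theta}
\theta(\cX_s,\psi)=\prod_{z\in Z_s}(-1)^{a_z}\,\varepsilon_0\bigl(R\Phi_{f_s}(K)_z,\,dt,\,\psi\circ\Tr_{k(z)/k(s)}\bigr),
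\end{equation}
where $a_z=[k(z):k(s)]\dt R\Phi_{f_s}(K)_z$. Here $\varepsilon_0$ is the local constant of Langlands and Deligne \cite{Del}, or that of Yasuda \cite{Y1} when $\Lambda$ is finite.

\begin{thm}[{\cite[Theorem 1.3]{Tak}}]\label{tak}
Assume that $\Lambda$ is finite and that $S$ is a normal connected $\F_p$-scheme. Fix a non-trivial character $\psi_0\colon\F_p\to\Lambda^\times$. Then some character $\rho\colon\pi_1^{ab}(S)\to\Lambda^\times$ satisfies $\theta(\cX_s,\psi_0\circ\Tr)=\rho(\Fr_s)$ for all closed points $s$.
\end{thm}

In the introduction of \cite{Tak}, Takeuchi asks whether this holds in mixed characteristic. He points out two obstacles. The additive characters would have to be normalized for all $p$ at once. Moreover, for $f=x^2$ the values of $\rho$ would be quadratic Gauss sums, so that $\rho$ could not come from geometry. In fact no normalization works (Example \ref{nonorm}). Our main result says that one Gauss sum is the whole obstruction.

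A \emph{Kummer character} of $S$ is a homomorphism $\chi\colon\mu_n\to\Lambda^\times$ of \'etale sheaves on $S$, for some $n$ invertible on $S$. It defines a Kummer sheaf $\cL_\chi$ on $\mathbb G_{{\rm m},S}$. The trace function of $\cL_\chi$ over a closed point $s$ is a character $\chi_s$ of $k(s)^\times$, and we put
\[
\tau(\chi_s,\psi)=-\sum_{x\in k(s)^\times}\chi_s(x)\psi(x).
\]
We use the following assumption.
\begin{itemize}
\item[$(*)$] Either $\Lambda$ is a finite field, or $\Lambda=\cO_E$, or $\cX$ is perverse up to shift.
\end{itemize}
The last case includes $K=j_!\cF$, for a locally constant sheaf $\cF$ of finite free $\Lambda$-modules on the complement of $Z$ in a smooth curve.

\begin{thm}[cf.\ Theorem \ref{general}]\label{main}
Let $S$ be a connected scheme of finite type over $\Z[1/\ell]$, and let $\cX$ be a family over $S$ satisfying $(*)$. Then there exist a Kummer character $\chi$ of $S$ and a character $\rho\colon\pi_1^{ab}(S)\to\Lambda^\times$ such that
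\begin{equation}\label{law}
\theta(\cX_s,\psi)=\rho(\Fr_s)\cdot\tau(\chi_s,\psi)
\end{equation}
for every closed point $s$ and every non-trivial character $\psi$ of $k(s)$. The character $\chi$ is unique. If $S$ is normal, so is $\rho$.
\end{thm}

Over $\F_p$, the function $s\mapsto\tau(\chi_s,\psi_0\circ\Tr)$ is itself given by a character. Hence, under $(*)$, Theorem \ref{tak} holds without normality.

When $S$ is flat over $\Z$, the vanishing cycles are tame over a dense open subset. There $\rho$ can be written down in terms of Jacobi sums. The point of the theorem is that this character is unramified at the remaining points, and that its values at these points give the wild constants.

For example, let $\lambda=\zeta_p-1$, let $m\geq1$ be prime to $p$, and let $S=\Spec\Z[\zeta_p,1/m\ell]$. The covering $w^p=1+\lambda^pt^{-m}$ of the line has $m+1$ tame branch points away from $p$. Modulo $\lambda$ it becomes an Artin--Schreier covering of Swan conductor $m$. By \cite[Th\'eor\`eme 2.1.1]{semic}, a non-trivial character of its Galois group gives a family. Then (\ref{law}) expresses a constant of conductor $m+1$ as the value at $\lambda$ of a twisted Jacobi sum character. The theorem gives such a relation in any rank and any dimension, and it needs only a neighborhood of the singular locus.

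The pair $(\chi,\rho)$ is constructed over general bases, in particular over any field of characteristic $0$. This allows us to drop condition (b).

\begin{thm}\label{bad}
Let $L$ be a finite extension of $\Q_p$, $p\neq\ell$, with integer ring $\cO$ and residue field $k$. Let $\Lambda$ be a finite field or $\cO_E$. Let $\cX$ be a quadruple over $\cO$ which satisfies only {\rm(a)}, and let $(\chi,\rho)$ be the pair attached to the family $\cX_L$. Consider the character
\[
\delta=\det R\Gamma(Z_{\bar k},R\Phi_g(K))
\]
of $G_L$. Then $\chi$ has order prime to $p$, the character $\rho\delta$ is unramified, and
\[
\theta(\cX_k,\psi)=(\rho\delta)(\Fr_k)\cdot\tau(\chi_k,\psi).
\]
\end{thm}

The law (\ref{law}) also characterizes the local constants. Unlike the characterization in \cite{Del}, the following one uses no induction axiom and prescribes no value on any wild character.

\begin{thm}\label{unique}
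Suppose that an element $e(V,\psi)\in\bar\F_\ell^\times$ is given for every finite field $k$ of characteristic $\neq\ell$, every non-trivial character $\psi\colon k\to\bar\F_\ell^\times$, and every isomorphism class $V$ of finite dimensional continuous $\bar\F_\ell$-representations of $G_{k((t))}$. Assume the following.
\begin{enumerate}
\item $e$ is multiplicative in short exact sequences.
\item $e(V,\psi)=\varepsilon_0(V,dt,\psi)$ when $V$ is tame.
\item For families over normal schemes with coefficients in finite fields, the existence assertion of Theorem \ref{main} holds with $e$ in place of $\varepsilon_0$.
\end{enumerate}
Then $e(V,\psi)=\varepsilon_0(V,dt,\psi)$ for all $V$.
\end{thm}

Two cases are not treated here. One is that of complexes which are not perverse up to shift, over a finite ring which is not a field. The other is that of epsilon factors of $p$-adic fields: our base has mixed characteristic, but the local fields in its fibers are fields of Laurent series.

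We mention related work. Anderson \cite{And} enlarged the category of motives so as to include Gauss sums. Saito \cite{Sai94} computed determinants of cohomology of tame sheaves by Jacobi sum characters. Using these, Takeuchi \cite{Tak2} defined local epsilon factors in characteristic $0$ modulo roots of unity. Over perfect fields of positive characteristic, there are exact theories by Yasuda \cite{Y3} and Guignard \cite{Gui}. Coleman and McCallum \cite{CM} computed the components at $p$ of Jacobi sum characters from the stable reduction of Fermat curves; Theorem \ref{bad} is a local result of the same kind for general sheaves.

The proof goes as follows. Theorem \ref{tak} is proved with the Fourier transform, whose kernel does not exist over $\Z$. Additive convolution does exist over $\Z$, and in characteristic $p$ the Fourier transform turns it into the tensor product. We therefore take the determinant \emph{before} the Fourier transform. If the total dimension is $N$, we consider the function $f(x_1)+\dots+f(x_N)$ on $X^N$ and the image $\cD$ of the antisymmetrizer on its vanishing cycles. We show that $\cD$ is a translated Kummer sheaf, tensored with a rank one sheaf on $S$. These two factors are $\chi$ and $\rho$.

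Local convolution, and the use of symmetric powers to reach the determinant of cohomology, are ideas of Deligne; see \cite{Ill} and \cite{Lau}. Determinants with respect to a convolution appear in \cite{GL}. Our category $\cA$ below is a local and relative version of the category of perverse sheaves on the line with no cohomology, used in \cite{Katz} and \cite{KS}.

In Section \ref{vantop}, we show that images of morphisms between sheaves of vanishing cycles behave well in families. In Section \ref{lef}, we compute $\cD$ over a finite field. In Section \ref{mr}, we determine $\cD$ over $S$ and deduce the theorems.

The following notation is used below.
\begin{itemize}
\item All schemes are over $\Z[1/\ell]$. Geometric points have algebraically closed fields, and $Y_{(y)}$ is the strict henselization of $Y$ at the image of $y$.
\item $G_k$ is the absolute Galois group of $k$, and $\Fr$ is the geometric Frobenius. The reciprocity map sends uniformizers to geometric Frobenius elements.
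\item We write $A=\A^1_S$ and $\dt=\operatorname{rk}+\sw$.
\item For a unit $u$, $\cL_\chi(u)$ is the pull-back of $\cL_\chi$ by $u$. We identify Kummer characters which define the same sheaf, and we identify characters of $\pi_1$ with locally constant sheaves of rank one.
\end{itemize}

\section{Preliminaries on Vanishing Topoi}\label{vantop}

In this section, $\Lambda$ is finite and $S$ is noetherian.

For oriented products we refer to \cite{ori} and \cite[Section 1]{Ill}. Let $f\colon X\to Y$ be a morphism of schemes. A point of $X\ori_YY$ is a pair $(x\gets y)$ of geometric points of $X$ and of $Y_{(x)}$. A sheaf $\cG$ on $X\ori_YY$ restricts to a sheaf $\cG_{(x)}$ on $x\ori_YY\cong Y_{(x)}$. For the vanishing cycles complex we have
\begin{equation}\label{cone}
R\Phi_f(K)_{(x)}=\operatorname{Cone}(K_x\to Rf_{(x)*}K),
\end{equation}
where $f_{(x)}\colon X_{(x)}\to Y_{(x)}$ is induced by $f$. We need two known results.

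\begin{pr}[{\cite[Proposition 2.8]{Sai17}, \cite[Proposition 2.2]{Tak}}]\label{saito}
Let $f\colon X\to Y$ be a morphism of finite type of noetherian schemes, and let $K\in D^b_c(X,\Lambda)$. Assume that $f$ is universally locally acyclic relatively to $K$ outside a closed subscheme $Z$ quasi-finite over $Y$. Put $\Phi=R\Phi_f(K)$.
\begin{enumerate}
\item $\Phi$ is constructible, is supported on $Z\ori_YY$, and commutes with every base change on $Y$.
\item For specializations $x\gets y\gets u$, the natural maps form a distinguished triangle
\[
\Phi_{(x\gets y)}\to\Phi_{(x\gets u)}\to\bigoplus_{z\in Z_{(x)}\times_{Y_{(x)}}y}\Phi_{(z\gets u)}\to.
\]
\end{enumerate}
\end{pr}

\begin{pr}[{\cite{semic}, \cite[Proposition 2.16]{Sai17}}]\label{DL}
For a family $\cX$ over $S$, the integer $N(\cX_s)=-\sum_{z\in Z_s}\dt R\Phi_{f_s}(K)_z$ is a locally constant function of the geometric point $s$ of $S$.
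\end{pr}

For a perverse family, $R\Phi_{f_s}(K)_z$ is a free module placed in degree $-1$. This follows from \cite[Corollaire 4.6]{Autour} applied to $K\otimes^L\Lambda/\m$. Hence $N(\cX_s)\geq0$ in this case.

\subsection{Acyclic sheaves on a relative disc}

Let $R$ be a noetherian strictly henselian local ring. Let $D$ be the strict henselization of $\A^1_R$ at a closed point $b$ of the closed fiber. Let $B\subset D$ be a non-empty closed subscheme finite over $R$.

For a geometric point $\eta$ of $\Spec R$, the fiber $D_\eta$ is a limit of smooth affine curves with \'etale transition maps. It is connected, by the local acyclicity of smooth morphisms. Hence $D_\eta$ is integral and has cohomological dimension $\leq1$. By flatness, its generic point specializes to the generic point of the closed fiber. In particular $D\setminus B$ is connected.

Let $\cA=\cA(D,B)$ be the category of constructible sheaves $\cG$ of $\Lambda$-modules on $D$ which are locally constant on $D\setminus B$ and satisfy $R\Gamma(D_\eta,\cG)=0$ for all $\eta$. Taking for $\eta$ the closed point, we see that $\cG_b=0$.

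\begin{lm}\label{acyc}
\begin{enumerate}
\item $\cA$ is stable under kernels, images and cokernels. If $G\in D^b_c(D,\Lambda)$ is locally constant outside $B$ and $R\Gamma(D_\eta,G)=0$ for all $\eta$, then the cohomology sheaves of $G$ belong to $\cA$.
\item For $\cG\in\cA$ and any specialization $x\gets x'$ in $D$, the map $\cG_x\to\cG_{x'}$ is injective. If $\cG$ vanishes at the generic point of the closed fiber, then $\cG=0$.
\item Suppose that $\Lambda$ is a field and that $\cG\in\cA$ has rank $r$ outside $B$. Then $\sum_{x\in B_\eta}(r+\sw_x\cG|_{D_\eta}-\dim\cG_x)$ does not depend on $\eta$.
\end{enumerate}
\end{lm}

\begin{proof}
1. Let $\mathcal I$ be the image of a morphism $\cG\to\cG'$ in $\cA$. The group $H^0(D_\eta,\mathcal I)$ is a subgroup of $H^0(D_\eta,\cG')=0$. The group $H^1(D_\eta,\mathcal I)$ is a quotient of $H^1(D_\eta,\cG)=0$, because $H^2$ vanishes. So $\mathcal I\in\cA$, and the long exact sequences give the same for the kernel and the cokernel. For the second assertion, the spectral sequence $H^i(D_\eta,\mathcal H^jG)\Rightarrow0$ has two columns and therefore degenerates.

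2, 3. Choose an affine \'etale neighborhood $Y\to\A^1_R$ of $b$ such that $B$ is closed in $Y$ and $\cG$ comes from a sheaf on $Y$ which is locally constant outside $B$. Apply Proposition \ref{saito} to $Y\to\Spec R$. By the compatibility with base change, $\Phi_{(b\gets\eta)}$ is the cone of $\cG_b\to R\Gamma(D_\eta,\cG)$. So it vanishes for all $\eta$. The triangle then shows that $\Phi_{(x\gets\eta)}=0$ for all points $x$ of $B$. Thus $\Phi=0$, and $Y\to\Spec R$ is universally locally acyclic relatively to $\cG$. Assertion 3 now follows from Proposition \ref{DL}.

Let $\eta$ be the image of $x'$ in $\Spec R$. Since $H^0(D_\eta,\cG)=0$, the sheaf $\cG|_{D_\eta}$ has no non-zero section supported in $B_\eta$. So its stalks inject into its generic stalk. The same holds on the Milnor fiber $(D_{(x)})_\eta$, which is integral and pro-\'etale over $D_\eta$. By local acyclicity, $\cG_x$ is the group of sections of $\cG$ on this Milnor fiber. A section which vanishes at $x'$ vanishes at the generic point, and hence everywhere. This proves the injectivity. The last assertion of 2 follows from it and from the connectedness of $D\setminus B$.
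\end{proof}

\begin{lm}\label{rankone}
Let $\cG\in\cA$. Assume that its stalk at the generic point of the closed geometric fiber is free of rank one and tame. Then there is a closed subset $C\subset B$, with exactly one point in each geometric fiber, such that $\cG$ is the extension by zero of a locally constant sheaf on $D\setminus C$, free of rank one. This sheaf is tame along $C$ in every geometric fiber.
\end{lm}

\begin{proof}
The sheaf $\cG_0=\cG/\m\cG$ is the cokernel of a map $\cG^{\oplus r}\to\cG$, so it lies in $\cA$. By Lemma \ref{acyc}.2, its stalks have dimension $\leq1$. By Lemma \ref{acyc}.3,
\[
\sum_{x\in B_\eta}\bigl(1+\sw_x\cG_0-\dim(\cG_0)_x\bigr)=1.
\]
A term with $(\cG_0)_x\neq0$ is zero, since the inertia group at $x$ then acts trivially. So $B_\eta$ has exactly one point with $(\cG_0)_x=0$, and the Swan conductor there is zero. At this point $\cG$ is tame as well, because $1+\m$ is an $\ell$-group.

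Let $C$ be the set of these points. By Nakayama's lemma it is the zero locus of $\cG$, and so it is constructible. For $x\notin C$, the map from $\cG_x$ to the generic stalk of the fiber through $x$ is injective, and it is surjective modulo $\m$. Hence $\cG_x$ is free of rank one. Let $x\gets x'$ be a specialization with $x\notin C$. By Lemma \ref{acyc}.2 we have $x'\notin C$, and $\cG_x\to\cG_{x'}$ is bijective. Thus $D\setminus C$ is open and $\cG$ is locally constant on it.
\end{proof}

\subsection{Germs and families of vanishing cycles}

\begin{df}\label{germ}
Let $B\subset A$ be a closed subscheme finite over $S$. A \emph{germ along $B$} is a sheaf $\cV$ of $\Lambda$-modules on $B\ori_AA$ with the following properties. For every geometric point $b$ of $B$, we have $\cV_{(b)}\in\cA(A_{(b)},B_{(b)})$. For every specialization $b\gets b'$ in $B$, the sequence
\begin{equation}\label{glue}
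0\to(\cV_{(b)})_{b'}\to\cV_{(b)}|_{A_{(b')}}\to\cV_{(b')}\to0
\end{equation}
is exact. Here the first term is regarded as a constant sheaf.
\end{df}

\begin{lm}\label{image}
The image of a morphism of germs along $B$ is a germ along $B$.
\end{lm}

\begin{proof}
The first property follows from Lemma \ref{acyc}.1. By Lemma \ref{acyc}.2, the functor $\cG\mapsto(\cG|_{A_{(b')}})/\cG_{b'}$ is exact on $\cA(A_{(b)},B_{(b)})$. So it preserves images, which gives the second property.
\end{proof}

Let $\cX$ be a family over $S$ and put $B=f(Z)$. Let $\Phi(\cX)$ be the direct image of $R\Phi_f(K)$ by $Z\ori_AA\to B\ori_AA$. As $Z\to B$ is finite, we have
\[
\Phi(\cX)_{(b)}=\bigoplus_{z\in Z_b}R\Phi_f(K)_{(z)},
\]
and $\Phi(\cX)$ commutes with base change on $S$ \cite[Lemma 2.6]{Tak}.

\begin{pr}\label{isgerm}
\begin{enumerate}
\item For $z\in Z_b$, the cohomology sheaves of $R\Phi_f(K)_{(z)}$ belong to $\cA(A_{(b)},B_{(b)})$.
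\item If $\cX$ is perverse, then $\Phi(\cX)=\cV(\cX)[1]$ for a germ $\cV(\cX)$ along $B$.
\end{enumerate}
\end{pr}

\begin{proof}
1. Put $G=R\Phi_f(K)_{(z)}$ and $D=A_{(b)}$, and let $s$ be the image of $b$ in $S$. By Proposition \ref{saito}, $G$ is constructible and locally constant outside $B_{(b)}$. By Lemma \ref{acyc}.1, it suffices to show that $R\Gamma(D_\eta,G)=0$.

Since $G$ commutes with base change, we may replace $S$ by the closure of $\eta$ in $S_{(s)}$. Then $\eta$ lies over the generic point. By (\ref{cone}), $R\Gamma(D_\eta,G)$ is the cone of
\[
R\Gamma(D_\eta,K_z)\to R\Gamma((X_{(z)})_\eta,K).
\]
This map is compatible with the natural maps from $K_z$ to its source and its target. These are isomorphisms, by the smoothness of $A$ and by (b) respectively.

2. The cohomology sheaves of $G$ in degrees $\neq-1$ vanish at the generic point of the closed fiber. So they vanish, by Lemma \ref{acyc}.2. Summing the triangles of Proposition \ref{saito}.2 over $z\in Z_b$, we obtain the exactness of (\ref{glue}) on each stalk.
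\end{proof}

For an integer $N\geq0$, put
\[
\cX^N=\bigl(X^N,\ f(x_1)+\dots+f(x_N),\ K^{\boxtimes N},\ Z^N\bigr),
\]
the products being taken over $S$.

\begin{lm}\label{power}
$\cX^N$ is a family. If $\cX$ is perverse, so is $\cX^N$.
\end{lm}

\begin{proof}
We use \cite[Lemma 4.2]{Tak}: if $\alpha$ and $\beta$ are universally locally acyclic relatively to $M$ and $M'$, then so is $\beta\alpha$ relatively to $M\otimes^L\alpha^*M'$. It suffices to treat the product of two families $\cX_1,\cX_2$. Condition (b) follows by factoring $X_1\times X_2\to X_2\to S$. For (a), factor $f_1+f_2$ as
\[
(X_1\setminus Z_1)\times X_2\xrightarrow{f_1\times{\rm id}}A\times X_2\xrightarrow{t+f_2}A.
\]
The first map is universally locally acyclic relatively to the pull-back of $K_1$. The second differs from the projection by an automorphism of $A\times X_2$ over $X_2$. So it is universally locally acyclic relatively to the pull-back of $K_2$. The open set $X_1\times(X_2\setminus Z_2)$ is treated in the same way. Finally, an external product of perverse sheaves with field coefficients is perverse.
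\end{proof}

\begin{df}\label{det}
Let $S$ be connected, and let $\cX$ be a perverse family with $N=N(\cX_s)$. The symmetric group $\mathfrak S_N$ acts on $\cX^N$ by permuting the factors, and hence it acts on $\cV(\cX^N)$. We define
\[
\cD(\cX)=\operatorname{Im}\Bigl(\sum_{w\in\mathfrak S_N}\operatorname{sgn}(w)\,w\colon\ \cV(\cX^N)\to\cV(\cX^N)\Bigr).
\]
\end{df}

By Lemma \ref{image}, $\cD(\cX)$ is a germ along the image $B_N\subset A$ of $Z^N$. Its formation commutes with base change on $S$. Note that $N!$ need not be invertible in $\Lambda$.

\subsection{Tame germs of rank one}

\begin{lm}\label{kummer}
Let $S$ be connected, and let $\cD$ be a germ along the zero section. Assume that, outside the zero section, every $\cD_{(s)}$ is free of rank one and is tame in each geometric fiber. Then there is a unique pair $(\chi,\rho)$ of a Kummer character of $S$ and a character of $\pi_1(S)$ such that
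\[
\cD\cong p_1^*\rho\otimes p_2^*\cL_\chi(-t)\qquad\text{on }S\ori_A\Gm .
\]
\end{lm}

\begin{proof}
By the relative Abhyankar lemma \cite[XIII, 5.5]{SGA1}, the restriction of $\cD_{(s)}$ to $A_{(s)}\setminus0$ is the Kummer sheaf of an injective character of $\mu_n$, for some $n$ invertible at $s$. By (\ref{glue}), we have $\cD_{(s)}|_{A_{(s')}}\cong\cD_{(s')}$ for any specialization $s\gets s'$. So $n$ is independent of $s$.

Let $H=\mathcal{H}om(\mu_n,\Lambda^\times)$. This is a finite \'etale $S$-scheme, and it carries a universal Kummer character $\chi^u$. On $H$, consider the sheaf of sets
\[
I=p_{1*}\mathcal{I}som\bigl(p_2^*\cL_{\chi^u}(-t),\cD\bigr),
\]
where $p_1\colon H\ori_{\A^1_H}\mathbb G_{{\rm m},H}\to H$. Let $h$ be a geometric point of $H$ over $s$. By \cite[2.3, 2.5]{ori}, $I_h$ is the set of isomorphisms $\cL_{\chi^u_h}(-t)\cong\cD_{(s)}$ on $A_{(s)}\setminus0$. For given $s$, this set is a $\Lambda^\times$-torsor for exactly one $h$, and it is empty for the others. The specialization maps of $I$ are bijective, so $I$ is locally constant \cite[IX, 2.13]{SGA4}. Its support is therefore a section $\chi$ of $H\to S$. Its restriction to this section is a $\Lambda^\times$-torsor, which defines $\rho$. The required isomorphism is the tautological one, and the uniqueness follows from the same description.
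\end{proof}

\section{Local Epsilon Factors (cf.\ \cite{Del}, \cite{Lau}, \cite{Tak})}\label{lef}

In this section, $k$ is a finite field of characteristic $p\neq\ell$.

\subsection{Gauss sums and the local Fourier transform}

The constants $\varepsilon_0$ are units. They are multiplicative in exact sequences and compatible with change of coefficients, including $\cO_E\to\cO_E/\m^r$ \cite[Theorem 3.3]{Tak}. When $\Lambda=\cO_E$, they depend only on $V\otimes E$.

Let $\chi$ be a Kummer character of $\Spec k$, and let $\rho$ be a character of $G_k$. The character of $k((t))^\times$ attached to $\cL_\chi(-t)$ is trivial on $t$ and equal to $\chi_k^{-1}$ on $k^\times$. Tate's formula in rank one (\cite[6.4]{Del}, \cite{Y1}) therefore reads
\begin{equation}\label{tate}
-\varepsilon_0(\rho\otimes\cL_\chi(-t),dt,\psi)=\rho(\Fr_k)\,\tau(\chi_k,\psi).
\end{equation}
In particular $\tau(\chi_k,\psi)$ is a unit.

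\begin{lm}\label{sep}
The function $\psi\mapsto\rho(\Fr_k)\tau(\chi_k,\psi)$ determines $\chi$ and $\rho$.
\end{lm}

\begin{proof}
Replacing $\psi(x)$ by $\psi(ax)$ multiplies the value by $\chi_k(a)^{-1}$. So the function determines $\chi_k$, and then $\rho(\Fr_k)$. If $\chi$ has order $n$, then $\mu_n\subset k$, and the $((\#k-1)/n)$-th power map $k^\times\to\mu_n$ is surjective. Hence $\chi_k$ determines $\chi$.
\end{proof}

Now assume that $\Lambda$ is finite and that $\psi=\psi_0\circ\Tr$ for a character $\psi_0\colon\F_p\to\Lambda^\times$. Let $y$ be the coordinate of the dual line. Laumon's local Fourier transform $F=F^{(0,\infty)}$ sends representations of $G_{k((t))}$ on finite $\Lambda$-modules to representations of $G_{k((1/y))}$. It is $\Lambda$-linear and exact, and it preserves freeness. For $V$ killed by $\m$, it satisfies
\begin{equation}\label{rankF}
\dim F(V)=\dim V+\sw V.
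\end{equation}
See \cite[2.4.3]{Lau} and \cite[Proposition 3.6, Theorem 3.7]{Tak}; the exactness for general modules follows by d\'evissage. The same statements hold over $\bar k$.

Let $\cX$ be a perverse family over $k$. Consider the nearby cycles at $y=\infty$ of the complex $K\otimes\cL_\psi(fy)$ on $X\times\A^1_y$, with respect to the second projection. They are supported on $Z$ \cite[Lemma 4.3]{Tak}. Let $W(\cX)$ be the direct sum of their stalks at the points of $Z(\bar k)$. The group $G_{k((1/y))}$ acts on it.

\begin{pr}[{\cite[Lemma 4.4, Theorems 4.5 and 4.8]{Tak}}]\label{fourier}
For $b\in B(\bar k)$, let $V_b$ be the generic stalk of $\cV(\cX)_{(b)}$, translated to the origin.
\begin{enumerate}
\item There is a Galois equivariant isomorphism
\[
W(\cX)\cong\bigoplus_{b\in B(\bar k)}F(V_b)\otimes\cL_\psi(by).
\]
In particular, $W(\cX)$ is a free module of rank $N(\cX)$ placed in degree $0$.
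\item The element $\theta(\cX,\psi)$ depends only on the character $\det W(\cX)$. More precisely, $\det W(\cX)\otimes\cL_\psi(-cy)$ is tame for a unique $c\in k$, and its value at the uniformizer $1/y$ is $\theta(\cX,\psi)^{-1}$.
\end{enumerate}
\end{pr}

The isomorphism in 1 is induced by the canonical map $R\Psi_f(K)\to R\Phi_f(K)$, tensored with the Fourier kernel. Hence it commutes with automorphisms of $\cX$. Assertion 2 rests on Laumon's formula \cite[3.5.1.1]{Lau} and on its version for finite rings \cite{Y2}.

\subsection{The germ $\cD$ over a finite field}

\begin{pr}\label{finite}
Let $\Lambda$ be finite, and let $\cX$ be a perverse family over $k$.
\begin{enumerate}
\item There is exactly one $c\in B_N(\bar k)$ with $\cD(\cX)_{(c)}\neq0$, and it is $k$-rational. The generic stalk $D_c$ of $\cD(\cX)_{(c)}$ is free of rank one and tame.
\item Write $D_c=\rho\otimes\cL_\chi(c-t)$. Then, for every non-trivial $\psi\colon k\to\bar\Lambda^\times$,
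\[
\theta(\cX,\psi)^{-1}=\rho(\Fr_k)\,\tau(\chi_k,\psi).
\]
\end{enumerate}
\end{pr}

\begin{proof}
The germ $\cD(\cX)$ commutes with finite \'etale extension of $\Lambda$. So we may assume that $\psi$ has values in $\Lambda$. Write $\psi(x)=\psi_0(\Tr(ax))$. Replacing $f$ by $af$ transports $\cD(\cX)$ by the multiplication by $a$, and $\theta$ takes the same value on $(f,\psi)$ and on $(af,\psi_0\circ\Tr)$. Thus we may assume that $a=1$.

On $X^N\times\A^1_y$, the sheaf $\cL_\psi(y\sum f(x_i))$ is the tensor product of the sheaves $\cL_\psi(yf(x_i))$, compatibly with permutations. Gabber's K\"unneth formula for nearby cycles \cite[Th\'eor\`eme 4.7]{Autour} gives an equivariant isomorphism
\[
W(\cX^N)\cong W(\cX)^{\otimes N}.
\]
As $W(\cX)$ lies in degree $0$, the group $\mathfrak S_N$ permutes the factors on the right without signs. As $W(\cX)$ is free of rank $N$, the image of the antisymmetrizer on $W(\cX)^{\otimes N}$ is isomorphic to $\det W(\cX)$. Let $D_b$ be the generic stalk of $\cD(\cX)_{(b)}$. By Proposition \ref{fourier}.1 for $\cX^N$ and by the exactness of $F$, we get
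\begin{equation}\label{key}
\det W(\cX)\cong\bigoplus_{b\in B_N(\bar k)}F(D_b)\otimes\cL_\psi(by).
\end{equation}

Reduce (\ref{key}) modulo $\m$ and apply (\ref{rankF}). We find that $D_b/\m D_b$ vanishes for all $b$ but one, say $c$, and that $D_c/\m D_c$ is tame of dimension one. By its uniqueness, $c$ is rational. The module $D_c$ is cyclic. Its annihilator kills $F(D_c)$, which is free of rank one, so $D_c$ is free of rank one. It is tame because $1+\m$ is an $\ell$-group. This proves 1.

Let $j$ be the inclusion of $\A^1_k\setminus\{c\}$ in $\A^1_k$, and consider the perverse family
\[
\cX'=\bigl(\A^1_k,\ {\rm id},\ j_!(\rho\otimes\cL_\chi(c-t))[1],\ \{c\}\bigr).
\]
By (\ref{key}) and Proposition \ref{fourier}.1, we have $\det W(\cX)\cong W(\cX')$. Hence $\theta(\cX,\psi)=\theta(\cX',\psi)$ by Proposition \ref{fourier}.2. Now 2 follows from (\ref{tate}).
\end{proof}

\section{Main Results}\label{mr}

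We first determine the germ $\cD(\cX)$ over a base of any characteristic.

\begin{thm}\label{structure}
Let $\Lambda$ be finite, let $S$ be connected and of finite type over $\Z[1/\ell]$, and let $\cX$ be a perverse family over $S$. Put $\cD=\cD(\cX)$, and let $C\subset B_N$ be the set of points $b$ with $\cD_{(b)}\neq0$.
\begin{enumerate}
\item $C$ is closed, and $C_{\rm red}\to S$ is a universal homeomorphism.
\item After the base change $C_{\rm red}\to S$, let $c$ be the tautological section of $A$. There is a unique pair $(\chi,\rho)$ on $S$ such that
\[
\cD\cong p_1^*\rho\otimes p_2^*\cL_\chi(c-t)\qquad\text{on }c\ori_A(A\setminus c).
\]
Its formation commutes with base change on $S$ and with quotients of $\Lambda$.
\item For all closed points $s$ and all non-trivial $\psi$, we have $\theta(\cX_s,\psi)^{-1}=\rho(\Fr_s)\tau(\chi_s,\psi)$.
\end{enumerate}
\end{thm}

\begin{proof}
1. Let $s$ be a geometric point over a closed point of $S$. The scheme $B_N\times_SS_{(s)}$ is the disjoint union of the $(B_N)_{(b)}$, for $b$ over $s$. Let $c(s)$ be the point given by Proposition \ref{finite}.1.

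If $b\neq c(s)$, then $\cD_{(b)}=0$ by Lemma \ref{acyc}.2. By (\ref{glue}), $\cD_{(b')}=0$ for all points $b'$ of $(B_N)_{(b)}$. If $b=c(s)$, then Lemma \ref{rankone} applies to $\cD_{(b)}$ and gives a closed subset $C_s\subset(B_N)_{(b)}$. By (\ref{glue}), we have $\cD_{(b')}=0$ for $b'\notin C_s$, and
\begin{equation}\label{restr}
\cD_{(b')}=\cD_{(b)}|_{A_{(b')}}\qquad\text{for }b'\in C_s.
\end{equation}
So the inverse image of $C$ in $B_N\times_SS_{(s)}$ is the closed set $C_s$, which maps homeomorphically onto $S_{(s)}$.

Every point of $S$ specializes to a closed point. It follows that $C$ has exactly one point in each geometric fiber and is stable under specialization. It also follows that every point of $C$ is a specialization of one of the finitely many points of $C$ lying over generic points of $S$. Hence $C$ is closed, and $C_{\rm red}\to S$ is finite, surjective and radicial.

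2. The base change alters neither the \'etale topos of $S$ nor the residue fields of its closed points. So we may assume that $C$ is the image of a section $c$. By (\ref{restr}) and Lemma \ref{rankone}, the restriction of $\cD$ to $c\ori_AA$ satisfies the hypotheses of Lemma \ref{kummer}, after a translation. This gives the pair $(\chi,\rho)$. It commutes with base change because $\cD$ does.

Let $\Lambda'$ be a quotient of $\Lambda$, and let $\cD'$ be the germ attached to $K\otimes^L\Lambda'$. The formation of $\cV(\cX^N)$ commutes with $\otimes\Lambda'$, so we have a surjection $\cD\otimes\Lambda'\to\cD'$. Hence the two sets $C$ coincide. The surjection is an isomorphism, since both sides are free of rank one outside $c$.

3. This is Proposition \ref{finite}.2.
\end{proof}

In the next statement, a Kummer character with values in $\cO_E^\times$ means a compatible system of Kummer characters modulo the powers of $\m$. A Kummer character of order $n$ exists on $S$ only if $\mu_n$ is constant on $S$. So such a system has finite order as soon as some residue field of $S$ has finitely many roots of unity. This is the case in Theorems \ref{main} and \ref{bad}.

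\begin{thm}\label{general}
Let $S$ be a connected, quasi-compact and quasi-separated scheme with finitely many irreducible components. To each family $\cX$ over $S$ satisfying $(*)$, one can attach a Kummer character $\chi$ of $S$ and a character $\rho\colon\pi_1^{ab}(S)\to\Lambda^\times$ with the following properties.
\begin{enumerate}
\item The pair $(\chi,\rho)$ is compatible with base change between such schemes.
\item If $S=\Spec k$ for a finite field $k$, then $\theta(\cX,\psi)=\rho(\Fr_k)\tau(\chi_k,\psi)$ for all non-trivial $\psi$.
\end{enumerate}
\end{thm}

\begin{proof}
We say that a pair \emph{represents} the function $(s,\psi)\mapsto\rho(\Fr_s)\tau(\chi_s,\psi)$, where $s$ runs through the points of $S$ with values in finite fields.

\emph{Step 1: $\cX$ is perverse and $\Lambda$ is finite.} Write $S$ as a limit of schemes of finite type over $\Z[1/\ell]$, with affine transition maps. Universally locally acyclic complexes descend along such limits \cite[Proposition 1.8]{HS}. So $\cX$ comes from a family over one of these schemes. The relative perverse cohomology sheaves of its reduction modulo $\m$ are constructible and commute with base change \cite[Theorem 1.1]{HS}. Those of non-zero degree vanish over $S$, and hence at a finite level. So we may take the model to be perverse, over a connected base.

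Pulling back the pair of Theorem \ref{structure}, we get a pair which represents $\theta^{-1}$. Two models become isomorphic at a higher level. So the pair is independent of the model and commutes with base change.

\emph{Step 2: $\cX$ is perverse and $\Lambda=\cO_E$.} The pairs attached to the complexes $K\otimes^L\cO_E/\m^r$ are compatible, by Theorem \ref{structure}.2. Their limit represents $\theta^{-1}$.

\emph{Step 3: products and inverses.} Let $\chi,\chi'$ be Kummer characters, and let $j\colon\Gm\to A$ be the inclusion. By tameness,
\[
\bigl(A,\ {\rm id},\ j_!(\cL_\chi(-t)\oplus\cL_{\chi'}(-t))[1],\ 0\bigr)
\]
is a perverse family. By (\ref{tate}), its pair represents $\tau(\chi_s,\psi)\tau(\chi'_s,\psi)$. The proof of Lemma \ref{sep}, applied at a closed point of a model, shows that the Kummer character of this pair is $\chi\chi'$. Denote the pair by $(\chi\chi',J(\chi,\chi'))$ and put
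\begin{align*}
(\chi,\rho)\cdot(\chi',\rho')&=(\chi\chi',\ \rho\rho'J(\chi,\chi')),\\
(\chi,\rho)^{-1}&=(\chi^{-1},\ \rho^{-1}J(\chi,\chi^{-1})^{-1}).
\end{align*}
As $\tau(1,\psi)=1$, these operations represent the product and the inverse of functions. They commute with base change. This settles the case where $\cX$ is perverse up to shift.

\emph{Step 4: $\Lambda$ is a finite field or $\cO_E$.} By \cite[Theorem 1.9]{HS}, the complexes which are universally locally acyclic over $S$ carry a $t$-structure whose heart consists of those which are perverse on all geometric fibers. The same holds for $X\setminus Z$ over $A$. The functor $M\mapsto M[1]$, from universally locally acyclic complexes on $X\setminus Z$ over $A$ to those over $S$, is $t$-exact. Indeed, this is checked over the geometric points of $S$, where it is the remark following \cite[Theorem 1.9]{HS}. Consequently the relative perverse cohomology sheaves $P^i$ of $K$ satisfy (a) and (b).

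If $\Lambda$ is a field, put $Q^i=P^i$. If $\Lambda=\cO_E$, the kernels of $\ell^r$ on $P^i$ also satisfy (a) and (b). They stabilize over the generic points of $S$, and hence over $S$ by local acyclicity. In this case let $Q^i$ be the quotient of $P^i$ by the stable kernel.

In both cases $\cX_i=(X,f,Q^i,Z)$ is a perverse family whose formation commutes with base change. By multiplicativity,
\[
\theta(\cX_s,\psi)=\prod_i\theta((\cX_i)_s,\psi)^{(-1)^i}.
\]
We define $(\chi,\rho)$ to be the corresponding product of pairs, taken in the order of increasing $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The existence is a special case of Theorem \ref{general}. By Lemma \ref{sep}, formula (\ref{law}) determines $\chi$ and $\rho(\Fr_s)$ at each closed point $s$. A Kummer character of a connected scheme is determined by its restriction to one point. If $S$ is normal, the Chebotarev density theorem gives the uniqueness of $\rho$.
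\end{proof}

\begin{ex}\label{nonorm}
Let $\ell$ be odd, $S=\Spec\Z[1/2\ell]$, $X=\A^1_S$, $f=x^2$ and $K=\Lambda$, where $\Lambda=\F_\ell$ or $\Z_\ell$. By (\ref{tate}), $\theta(\cX_p,\psi)$ is a quadratic Gauss sum up to sign. So its square is $(\frac{-1}{p})p$ for every $\psi$.

Suppose that, for some choice of characters $\psi_p$, the elements $\theta(\cX_p,\psi_p)$ were the Frobenius values of a continuous character of $\pi_1^{ab}(S)=\Z_2^\times\times\Z_\ell^\times$. The square of this character would take the value $-1$ at $(-1,1)$. This is impossible, since $(-1,1)$ has order $2$. Thus the Gauss sum in (\ref{law}) cannot be absorbed by normalizing the additive characters.
\end{ex}

\begin{proof}[Proof of Theorem \ref{bad}]
Let $\sigma\in G_L$ be any lift of $\Fr_k$. Let $L_\sigma\subset\bar L$ be its fixed field, and let $\cO_\sigma$ be the valuation ring of $L_\sigma$. The closed subgroup generated by $\sigma$ maps isomorphically onto $G_k$. So $\cO_\sigma$ has residue field $k$, and its strict henselization is $\cO_{\bar L}$.

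Let $j\colon X_{L_\sigma}\to X_{\cO_\sigma}$ be the inclusion and put $K'=Rj_*j^*K$. Over a valuation ring with algebraically closed fraction field, the direct image of a constructible complex from the generic fiber is constructible and universally locally acyclic \cite[Theorem 1.7]{HS}. The functor $Rj_*$ commutes with the pro-\'etale base change $\cO_\sigma\to\cO_{\bar L}$, so $K'$ has the same properties. By (a), the map $K\to K'$ is an isomorphism outside $Z_k$. Hence
\begin{equation}\label{sigmafam}
\cX'=(X_{\cO_\sigma},f,K',Z_{\cO_\sigma})
\end{equation}
is a family over $\cO_\sigma$.

By Theorem \ref{general}.1, the pairs of $\cX'$ and of $\cX_L$ agree over $L_\sigma$. Therefore $\chi$ has order prime to $p$, and
\[
\theta(\cX'_k,\psi)=\rho(\sigma)\,\tau(\chi_k,\psi).
\]
The cone $M$ of $K\to K'$ is supported on $Z_k$. Over $\bar k$ it is $R\Phi_g(K)$, with $\Fr_k$ acting as $\sigma$. The complex $R\Phi_{f_k}(M)_z=M_z[1]$ is unramified, and $\varepsilon_0(V,dt,\psi)=\det(-\Fr,V)$ for unramified $V$. Taking the signs in (\ref{theta}) into account, we see that $M$ contributes to $\theta$ the factor
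\[
\det\bigl(\Fr_k,R\Gamma(Z_{\bar k},M)\bigr)^{-1}=\delta(\sigma)^{-1}.
\]
Thus $\theta(\cX_k,\psi)=(\rho\delta)(\sigma)\,\tau(\chi_k,\psi)$. This holds for every lift $\sigma$ of $\Fr_k$, so $\rho\delta$ is trivial on the inertia group.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
Let $\theta_e$ be defined by (\ref{theta}) with $e$ in place of $\varepsilon_0$. Here the local field at $z$ is identified with $k(z)((t))$ by a translation.

First let $\cX$ be a family, with coefficients in a finite field, over a normal integral scheme $S$ which is flat and of finite type over $\Z[1/\ell]$. We claim that $\theta_e=\theta$ on $S$. Let $S_0$ be a dense open subscheme over which $f(Z)_{\rm red}$ is \'etale. Let $z$ be a geometric point of $Z$ over $S_0$, and let $\cG$ be a cohomology sheaf of $R\Phi_f(K)_{(z)}$. By Proposition \ref{isgerm}.1, $\cG$ belongs to $\cA$, with $B$ a section of the disc. The sum in Lemma \ref{acyc}.3 is $r+\sw$ on the closed fiber, and it is at most $r$ on a fiber of characteristic $0$. So the vanishing cycles are tame over $S_0$, and $\theta_e=\theta$ there. By Lemma \ref{sep} and the Chebotarev density theorem, the pairs representing $\theta_e$ and $\theta$ on $S$ are equal. This proves the claim.

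It remains to find enough families. By Brauer's induction theorem and the surjectivity of the decomposition map \cite[Theorems 20, 33]{Serre}, we may assume that $V$ is induced from a character $\xi$ of a finite separable extension $k'((u))$ of $k((t))$. By Hensel's lemma, we may choose the uniformizer $u$ so that $t=P(u)$ is a polynomial. Then $P(0)=0$ and $P'\neq0$. Write $\xi=\xi_1\xi_2$, where $\xi_1$ has order prime to $p$ and $\xi_2$ has order $p^m$. Let $\cO$ be the integer ring of $L=W(k)[1/p](\mu_{p^m})$. Put $\cO'=\cO\otimes_{W(k)}W(k')$ and $L'=\cO'[1/p]$.

The character $\xi_1$ is the product of a Kummer character and an unramified one. So it comes from a rank one sheaf on $\mathbb G_{{\rm m},\cO'}$. By Artin--Schreier--Witt theory and approximation, $\xi_2$ comes from a character of $G_{k'(u)}$ killed by $p^m$. View the latter as an unramified character of the completion of $L'(u)$ for the Gauss valuation. By Kummer theory and approximation, it comes from a character of $G_{L'(u)}$. Altogether we obtain a locally constant sheaf $\cF$ of rank one on an open subset $U\subset\mathbb G_{{\rm m},\cO'}$ which meets the closed fiber. Its restriction to the closed fiber has local character $\xi$ at $u=0$.

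Lift $P$ to $f\in u\cO'[u]$, and shrink $U$ so that $df/du$ is invertible on it. Then $f$ is a function on $X_1=\Spec(\cO+u\cO'[u])$, and $U$ is open in $X_1$. The origin $z$ of the closed fiber of $X_1$ is $k$-rational. The complement $X_1\setminus U$ is quasi-finite over the henselian ring $\cO$. So it is a disjoint union $Z\sqcup Z'$ of closed subschemes, where $Z$ is finite over $\cO$ and $Z_k=\{z\}$. Put $X=X_1\setminus Z'$, and let $K$ be the extension of $\cF$ by zero. Then $(X,f,K,Z)$ satisfies (a), and $R\Phi_{f_k}(K)_z=V$.

Form the family $\cX'$ over $\cO_\sigma$ as in (\ref{sigmafam}). In the Grothendieck group, the vanishing cycles of $\cX'_k$ differ from $V$ by unramified representations. By \cite[Proposition 1.8]{HS}, $\cX'$ descends to a finitely generated $\Z[1/\ell]$-subalgebra of $\cO_\sigma$. After enlarging and normalizing this subalgebra, we may assume that it surjects onto $k$ and is normal. The claim gives $\theta_e(\cX'_k,\psi)=\theta(\cX'_k,\psi)$. By assumptions 1 and 2, we conclude that $e(V,\psi)=\varepsilon_0(V,dt,\psi)$.
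\end{proof}

\end{document}
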